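\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\f}{\mathbf f}
\newcommand{\g}{\mathbf g}
\newcommand{\h}{\mathbf h}
\newcommand{\p}{\mathbf p}
\newcommand{\q}{\mathbf q}
\newcommand{\E}{\mathcal E}
\newcommand{\map}{\longrightarrow}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof that simple closed curves unfold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53A04; Secondary 52C25}


\begin{abstract}
I give a short, self-contained proof of Pardon's theorem that a
rectifiable Jordan curve in the plane can be made convex by a
continuous motion which keeps all arc lengths fixed and shortens no
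chord. The theorem of Connelly, Demaine, and Rote for polygons is not
assumed; it is recovered as a special case. Their use of linear
programming duality and of a differential equation is replaced by the
maximization of one explicit polynomial on a compact set.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Bend a closed wire into any flat shape which does not touch itself.
We would like to open it out within its plane until it is convex,
never changing the length of any piece and never bringing two of its
points closer together. Connelly, Demaine, and Rote \cite{cdr} showed
that this can be done when the wire is a polygon, and Pardon
\cite[Theorem 2.2]{pardon} deduced that it can be done for every
rectifiable simple closed curve. This paper proves Pardon's theorem
(Theorem \ref{main} below) from scratch.

The known proof is a limiting argument which rests on all the main
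steps of \cite{cdr}. There, linear programming duality converts the
existence of an expansive velocity field into a statement about
stresses. That statement is proved by making a framework planar,
applying the Maxwell-Cremona Theorem, and studying the possible shapes
of the set where the lifting is highest. The velocities are then
chosen to depend smoothly on the polygon and are integrated. Streinu
\cite{streinu} and Rote, Santos, and Streinu \cite{rss} obtain
expansive motions of polygons in another way, from the theory of
pseudo-triangulations. The energy methods of \cite{energy,bz} take the
existence of expansive velocities as an input.

The simplification here comes from never constructing a motion of a
polygon. Since a limit will be taken anyway, a finite sequence of
small jumps is enough, and the edges may be allowed to stretch a
little. We inscribe a polygon whose edges are all shorter than its
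diagonals, which keeps it simple through such jumps. Each jump is
found by maximizing a product of differences of squared lengths.
Either the jump has the full size allowed, or it lands on a critical
point of the product, and so on a polygon carrying a stress which is
positive on \emph{every} diagonal. A brief argument shows that such a
polygon is convex. The only general results needed are the
Arzel\`a-Ascoli Theorem, path lifting for covering maps, and the fact
that the nonempty compact subsets of a compact metric space form a
compact space in the Hausdorff metric.

Several ingredients are borrowed. The order on curves, the functional
$\E$, and the use of $\E$ as the time parameter of a limiting motion
are from \cite{pardon}. Theorem \ref{stress} is essentially a special
case of \cite[Theorem 4]{cdr}. The idea of proving it by looking at
the maximum of Maxwell's lifting \cite{maxwell} is also from
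\cite{cdr}, and the use of an angle of at least $\pi$ at an extreme
point of the maximum set follows \cite{cdr,streinu}. For liftings of
frameworks with crossings, see also \cite{kmms}. Stresses are obtained
from critical points of energies in \cite{connelly}, and the logarithm
of our product is a barrier function of the kind familiar in
optimization \cite{fm}. (A barrier term appears in \cite{cdr} as well,
where it serves to make the velocities smooth.) Simple inscribed
polygons of small mesh are constructed in \cite{bg}; Lemma
\ref{inscribe} is a variant with a stronger separation property.

\subsection{Notation}

The plane is identified with $\C$. Let $\T=\R/2\pi$, and write $|x-y|$
for the distance in $\T$. A \emph{curve} is a continuous map
$\T\map\C$, and it is \emph{simple} if it is injective. Two curves are
\emph{congruent} if they differ by an isometry of $\C$, possibly a
reflection. We will use:
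\begin{description}
\item[$\g_1\trianglelefteq\g_2$] the relation
$|\g_1(x)-\g_1(y)|\leq|\g_2(x)-\g_2(y)|$ for all $x,y\in\T$.
\item[$\E(\g)$] the integral $\iint_{\T^2}|\g(x)-\g(y)|\,dx\,dy$,
which is continuous under uniform convergence and is the same for
congruent curves.
\item[$\mathcal D$] the space of Lipschitz curves $\g$ with $\g(0)=0$,
with the topology given by the weak-$*$ topology on
$\g'\in L^\infty(\T)$, as in \cite{pardon}.
\end{description}

A simple curve is \emph{convex} if its image is the boundary of its
convex hull. A simple curve cannot lie in a line, so both of these sets
are topological circles. No proper subset of a circle is homeomorphic
to a circle, so the curve is convex as soon as either set contains the
other.

Given a subdivision of $\T$ by points $s_1,\ldots,s_n$ in cyclic order,
with $n\geq4$, a \emph{polygon} is a curve $\p$ which is affine on
each arc of the subdivision. We identify it with its list of vertices
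$p_i=\p(s_i)$, indexed modulo $n$. For $i\ne j$, the segment
$[p_i,p_j]$ is an \emph{edge} if $j=i\pm1$, and otherwise it is a
\emph{diagonal}, wherever it may lie. For polygons over the same
subdivision, $\p\preceq\q$ means that $|p_i-p_j|\leq|q_i-q_j|$ for all
$i$ and $j$.

\section{Proof for General Curves}\label{curves}

\subsection{Preliminaries}

After scaling and translating, a rectifiable simple closed curve has a
unit speed parameterization $\f\in\mathcal D$. We first approximate it
by polygons which are simple for a purely metric reason. Call a polygon
\emph{spread} if each of its edges is strictly shorter than each of
its diagonals.

\begin{lemma}\label{simple}
A spread polygon is simple.
\end{lemma}

\begin{proof}
If one of two consecutive edges had length zero, or if they
overlapped, then the diagonal $[p_{i-1},p_{i+1}]$ joining their far
ends would be no longer than one of them. If two nonconsecutive edges
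$[p_i,p_{i+1}]$ and $[p_j,p_{j+1}]$ had a common point, then the
triangle inequality through that point would give:
\begin{equation}
|p_i-p_j|+|p_{i+1}-p_{j+1}|\leq|p_i-p_{i+1}|+|p_j-p_{j+1}|
\end{equation}
This is impossible, since the terms on the left are lengths of
diagonals.
\end{proof}

\begin{lemma}\label{inscribe}
Let $\f$ be a simple curve and let $0<\epsilon<1$. There is a
subdivision of $\T$ into arcs of length at most $\epsilon$ for which
the polygon with vertices $\f(s_i)$ is spread.
\end{lemma}

\begin{proof}
By compactness and injectivity, there is an $r>0$ such that
$|\f(x)-\f(y)|\leq r$ implies $|x-y|\leq\epsilon$. Among the
subdivisions whose arcs have length at most $\epsilon$ and whose edges
$[\f(s_i),\f(s_{i+1})]$ have length at most $r$, choose one with the
fewest points. It has $n\geq2\pi/\epsilon>4$. If a diagonal
$[\f(s_i),\f(s_j)]$ had length at most $r$, then
$|s_i-s_j|\leq\epsilon$. Deleting the points strictly between $s_i$ and
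$s_j$ on the shorter arc would then give a subdivision of the same kind
with fewer points. So every diagonal is longer than $r$.
\end{proof}

The following proposition is all that we need to know about unfolding
polygons. It is proved in sections \ref{jumps} and \ref{lift}.

\begin{proposition}\label{chain}
Let $\p^0$ be a $1$-Lipschitz spread polygon and let $0<\epsilon<1$.
There are simple $(1+\epsilon)$-Lipschitz polygons
$\p^0\preceq\p^1\preceq\cdots\preceq\p^N$ such that $\p^N$ is convex
and $\E(\p^{k+1})\leq\E(\p^k)+\epsilon$ for $0\leq k<N$.
\end{proposition}

\subsection{Main Result}

\begin{theorem}[Pardon]\label{main}
For every unit speed simple curve $\f\in\mathcal D$, there is a
continuous map $\h:[0,1]\map\mathcal D$ with the following properties:
\begin{itemize}
\item[(1)] $\h(0)=\f$.
\item[(2)] $\h(1)$ is convex.
\item[(3)] Every $\h(t)$ has unit speed.
\item[(4)] $\h(t_1)\trianglelefteq\h(t_2)$ whenever $t_1\leq t_2$.
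\end{itemize}
The map $\h$ is also continuous in the supremum norm.
\end{theorem}

\begin{proof}
We may rotate so that $\f(\pi)\in\R_{>0}$. Let $K$ be the set of
$2$-Lipschitz curves $\g$ with $\g(0)=0$ and $\g(\pi)\in\R_{\geq0}$. It
is compact in the supremum norm. A simple $2$-Lipschitz curve is
congruent to exactly two members of $K$, and these are complex
conjugates of each other.

For $m\geq2$, apply Lemma \ref{inscribe} with $\epsilon=1/m$. The
inscribed polygon is $1$-Lipschitz, so Proposition \ref{chain} makes it
the first term of a chain of polygons. Let $C_m$ be the finite set of
members of $K$ congruent to a polygon of this chain. The inscribed
polygons converge uniformly to $\f$ and $\f(0)=0<\f(\pi)$, so they have
congruent copies in $C_m$ converging to $\f$. After passing to a
subsequence, copies $\g_m^*\in C_m$ of the final convex polygons
converge to a curve $\g^*$, and the sets $C_m$ converge in the
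Hausdorff metric to a compact set $C\subset K$. The set $C$ contains
$\f$ and $\g^*$, consists of $1$-Lipschitz curves, and is invariant
under conjugation. It has four further properties.

(a) \emph{Any two members of $C$ are comparable under
$\trianglelefteq$, and $\f\trianglelefteq\g\trianglelefteq\g^*$ for all
$\g\in C$.} Indeed, two members of $C$ are uniform limits of members of
$C_m$, which are comparable under $\preceq$, in the same direction for
infinitely many $m$. The mesh of the subdivisions tends to zero, so
$\preceq$ becomes $\trianglelefteq$ in the limit. The same reasoning
applied to the ends of the chains gives the second assertion.

(b) \emph{Every $\g\in C$ is simple and has unit speed.} This follows
from $|\f(x)-\f(y)|\leq|\g(x)-\g(y)|\leq|x-y|$, since $\f$ is injective
and $|\f'|=1$ almost everywhere.

(c) \emph{The curve $\g^*$ is convex.} Fix $x$. The polygon $\g_m^*$
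has a supporting line at $\g_m^*(x)$, and a subsequence of these lines
converges to a supporting line of $\g^*$ at $\g^*(x)$. So the simple
curve $\g^*$ lies in the boundary of its convex hull.

(d) \emph{The set $\E(C)$ is the interval $I=[\E(\f),\E(\g^*)]$.} By
(a), it lies in $I$ and contains the endpoints. For large $m$, a given
interior point of $I$ lies between the values of $\E$ at the two ends
of the $m$th chain, and hence within $1/m$ of a value of $\E$ on $C_m$.
By compactness it is a value of $\E$ on $C$.

Suppose $\g_1,\g_2\in C$ and $\E(\g_1)=\E(\g_2)$. By (a), they have all
the same chord lengths, so they are congruent, and therefore equal or
conjugate. Thus $\E$ induces a continuous bijection from the quotient
of $C$ by conjugation onto $I$. This is a homeomorphism because the
quotient is compact. Conjugation fixes no member of $C$, by (b), so
$\E:C\map I$ is a two-sheeted covering. Lift the path
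$t\mapsto(1-t)\E(\f)+t\E(\g^*)$ to a path $\h$ in $C$ starting at $\f$.

Now (1) holds by construction, (2) holds by (c) since $\h(1)$ is
congruent to $\g^*$, and (3) holds by (b). Property (4) follows from
(a), because $\E(\h(t))$ is nondecreasing. Finally, continuity in the
supremum norm means that $t\mapsto\int u\,\h(t)'$ is continuous for
every step function $u$. Step functions are dense in $L^1(\T)$ and
$\|\h(t)'\|_\infty=1$, so $\h$ is continuous into $\mathcal D$.
\end{proof}

If $\f$ is straight on an arc, then so is every $\h(t)$, since the
chord of that arc already has the greatest length possible. Hence the
theorem includes the existence of an expansive convexifying motion for
every simple polygon with rigid edges.

\section{A Replacement for the CDR Program}\label{jumps}

The geometry of the plane enters Proposition \ref{chain} through Lemma
\ref{simple} and the following theorem, which is proved in the next
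section.

\begin{theorem}\label{stress}
Let $\p$ be a simple polygon. Suppose there are real numbers
$\omega_{ij}=\omega_{ji}$, for $i\ne j$, which are positive on all the
diagonals and satisfy:
\begin{equation}\label{equil}
\sum_{j\ne i}\omega_{ij}(p_j-p_i)=0\quad\text{for every $i$}
\end{equation}
Then $\p$ is convex.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{chain}]
Choose $\lambda\in(1,1+\epsilon)$ so close to $1$ that each of the
numbers $b_i=\lambda|p^0_{i+1}-p^0_i|$ is less than the length of every
diagonal of $\p^0$. Call a polygon $\p$ \emph{admissible} if
$\p^0\preceq\p$ and $|p_{i+1}-p_i|<b_i$ for all $i$. Then $\p^0$ is
admissible. Every admissible polygon is $(1+\epsilon)$-Lipschitz and
spread, hence simple.

I claim that for every admissible $\p$ there is an admissible
$\q\succeq\p$ with $\E(\q)\leq\E(\p)+\epsilon$, such that either
equality holds or $\q$ is convex. This suffices: $\E$ is bounded on
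admissible polygons, so applying the claim repeatedly, starting at
$\p^0$, leads to a convex polygon in finitely many steps.

To prove the claim, consider the polynomial:
\begin{equation}
\Psi(\q)=\prod_{i<j}\bigl(|q_i-q_j|^2-|p_i-p_j|^2\bigr)\cdot
\prod_i\bigl(b_i^2-|q_{i+1}-q_i|^2\bigr)
\end{equation}
Let $X\subset\C^n$ be the compact set on which $q_1=p_1$, every factor
of $\Psi$ is nonnegative, and $\E(\q)\leq\E(\p)+\epsilon$. A slight
enlargement of $\p$ by a homothety centered at $p_1$ lies in $X$ and
has $\Psi>0$. So at a point $\q$ where $\Psi$ attains its maximum on
$X$, every factor is positive. In particular, $\q$ is admissible and
$\q\succeq\p$.

Suppose $\E(\q)<\E(\p)+\epsilon$. Then all the inequalities defining
$X$ are strict at $\q$. As $\Psi$ is invariant under translations, $\q$
is a local maximum of $\Psi$ on $\C^n$. The gradient of $\log\Psi$ with
respect to $q_i$ therefore vanishes, and this gradient is
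$2\sum_{j\ne i}\omega_{ij}(q_i-q_j)$, where:
\begin{equation}
\omega_{ij}=\frac1{|q_i-q_j|^2-|p_i-p_j|^2}-
\begin{cases}
\bigl(b_k^2-|q_{k+1}-q_k|^2\bigr)^{-1}&\text{if $\{i,j\}=\{k,k+1\}$}\\
0&\text{on diagonals}
\end{cases}
\end{equation}
These numbers are symmetric and are positive on the diagonals, so $\q$
is convex by Theorem \ref{stress}.
\end{proof}

\section{An Explicit Maxwell-Cremona Lifting}\label{lift}

To prove Theorem \ref{stress}, we write the lifting of $\omega$ in
closed form, so that crossings and overlaps among the diagonals need no
special treatment. For $z\in\C$ and $i\ne j$, let:
\begin{equation}
D_{ij}(z)=\det(p_i-z,p_j-z)=\det(p_i-z,p_j-p_i)
\end{equation}
This is an affine function of $z$ which vanishes exactly on the line
through $p_i$ and $p_j$. For $z\notin[p_i,p_j]$, let
$\theta_{ij}(z)\in(-\pi,\pi)$ be the signed angle from $p_i-z$ to
$p_j-z$, and set $\theta_{ij}=0$ on $[p_i,p_j]$. Define:
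\begin{equation}\label{defc}
c(z)=\sum_{i<j}\omega_{ij}D_{ij}(z)\theta_{ij}(z)
\end{equation}
The function $c$ is continuous on $\C$, since $\theta_{ij}$ is bounded
and is discontinuous only where $D_{ij}$ vanishes.

\begin{lemma}\label{lifting}
Under the hypotheses of Theorem \ref{stress}:
\begin{itemize}
\item[(1)] $c=0$ outside the convex hull of $\p$.
\item[(2)] If $U$ is an open convex set disjoint from the curve $\p$,
then $c$ is convex on $U$. If moreover $U$ meets a diagonal, then $c$
is not affine on $U$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $D_{ji}=-D_{ij}$, and (\ref{equil}) gives
$\sum_{j\ne i}\omega_{ij}D_{ij}(z)=0$. So for all $z$ and all real
$\alpha_1,\ldots,\alpha_n$:
\begin{equation}\label{cancel}
\sum_{i<j}\omega_{ij}D_{ij}(z)(\alpha_j-\alpha_i)
=-\sum_i\alpha_i\sum_{j\ne i}\omega_{ij}D_{ij}(z)=0
\end{equation}
If $z$ is outside the convex hull, the vectors $p_i-z$ have arguments
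$\alpha_i$ lying in one open interval of length $\pi$. Then
$\theta_{ij}(z)=\alpha_j-\alpha_i$, and (1) follows.

For (2), choose continuous branches $\alpha_i(z)$ of $\arg(p_i-z)$ on
$U$. If $[p_i,p_j]$ misses $U$, then $\theta_{ij}-(\alpha_j-\alpha_i)$
is continuous on $U$ with values in $2\pi\Z$, hence constant. If
$[p_i,p_j]$ meets $U$, then it is a diagonal. Its endpoints are not in
$U$, so it contains all the zeros of $D_{ij}$ in $U$. As $z$ approaches
it from the side where $\pm D_{ij}>0$, the angle $\theta_{ij}$ tends to
$\pm\pi$. Thus $\theta_{ij}-\pi\sgn D_{ij}-(\alpha_j-\alpha_i)$, where
$\sgn0=0$, is continuous on $U$ with values in $\pi\Z$, hence constant.
Substituting in (\ref{defc}) and using (\ref{cancel}), we find that on
$U$:
\begin{equation}
c=(\text{an affine function})+
\pi\sum_{\substack{i<j\\ [p_i,p_j]\cap U\ne\emptyset}}\omega_{ij}|D_{ij}|
\end{equation}
Each $\omega_{ij}$ in this sum is positive, so each term is convex and
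not affine on $U$. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{stress}]
We first show that $c\leq0$. Otherwise, by Lemma \ref{lifting}(1), $c$
attains a positive maximum on a compact set $S$. Let $z$ be a point of
$S$ farthest from the origin. Since $\p$ is simple, it meets a small
disc about $z$ in at most two radii, so some open half-disc centered at
$z$ is disjoint from $\p$. By Lemma \ref{lifting}(2) and continuity,
$c$ is convex along the diameter of this half-disc. It is maximal at
the midpoint $z$, so both ends of the diameter belong to $S$. One of
them is farther from the origin than $z$, a contradiction.

Now suppose $\p$ is not convex. Then some point $z$ on the boundary of
its convex hull is not on $\p$. This point lies on a segment joining
two vertices, which must be a diagonal. Let $U$ be an open disc about
$z$ disjoint from $\p$. By Lemma \ref{lifting}(1) and continuity,
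$c(z)=0$. So the convex function $c$ on $U$ attains its maximum at the
center, and is therefore constant. This contradicts Lemma
\ref{lifting}(2).
\end{proof}

The proof of Theorem \ref{main} is now complete.

\section{Open Problems}

The motion constructed here is only shown to be continuous, which is
what Theorem \ref{main} asks. The argument does not give the piecewise
differentiability proved for polygons in \cite{cdr}, nor does it
address the smoothness conjectures of \cite[section 6]{pardon}. It also
still passes through polygons. It would be interesting to know whether
$\log\Psi$ has an integral analogue which can be maximized directly
over rectifiable curves, as this might give the proof without polygons
that Pardon asks for.

\end{document}
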